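# Sharp Parameter Limits of Fourier Models in Quantum Machine Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Fourier model can have many more frequencies than trainable parameters. It has been argued that this forces correlations between its Fourier coefficients, and that these correlations predict how well it learns random Fourier series. We determine what the parameter count does force. For $P$ trainable Pauli rotations and $K$ positive frequencies, we prove that the least achievable relative mean squared error on suitably normalized Gaussian Fourier series tends to $e^{-\alpha}$ when $P\ln P/(2K)\to\alpha$. The lower bound holds for every circuit and is attained by polynomial-size circuits with one layer of Pauli encoding. Hence $\Theta(K/\log K)$ rotations are necessary and sufficient for any fixed accuracy. We also show that $t$-wise independent coefficients cost $\Theta(t\log K/\log t)$ rotations, and that $\log_3(2K+1)$ rotations can remove all pairwise correlations without a barren plateau. Finally, we give a linear-size ansatz with fully independent coefficients for the Pauli encoding, answering a question of Strobl et al. We use it to show that no statistic of $o(K/\log K)$ coefficients at a time determines the attainable error.

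**Keywords:** Quantum Machine Learning, Quantum Fourier Models, Ansatz Design, Limited Independence, Rate–Distortion Theory

## 1 Introduction

Parameterized quantum circuits that encode their input through rotation gates compute truncated Fourier series [1], and are therefore called quantum Fourier models (QFMs). The feature map fixes the available frequencies, which can be exponentially many [2]. The ansatz decides which combinations of coefficients can be reached.

Strobl et al. [3] argued that a QFM with polynomially many parameters and exponentially many frequencies must have correlated coefficients. They called the pattern of correlations the *Fourier fingerprint*, and its average modulus the *Fourier coefficient correlation* (FCC). Across eight ansatzes, they found numerically that a lower FCC accompanies a lower mean squared error (MSE) on random Fourier series. They asked whether an efficient ansatz with fully independent coefficients exists for a degenerate feature map, and whether a low FCC is compatible with trainability.

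The second moments of the coefficients are by now well understood. Their variances are tied to the degeneracy of the spectrum [4]. Building on Refs. [5, 6], Campbell et al. [7] wrote their covariance as a Gram matrix and found small circuits for which it is diagonal. Wang et al. [8] proved that it is diagonal whenever the trainable layers are independent exact 2-designs. Less is known about the attainable error. The error bound of Ref. [7] uses the affine span of the model, and so vanishes once this span is the full space. Dimension counting shows that exact control of a series of degree $K$ needs $2K+1$ parameters [9], but says nothing about approximation. The covering numbers of Ref. [10] limit approximation, but do not identify the optimal error.

In this work, we give matching upper and lower bounds for both parts of the problem. In Section 2, we find the order at which a parameter budget forces dependence between coefficients. In Section 3.1, we present our main result, the asymptotically exact optimal error on Gaussian Fourier series. Each rotation turns out to be worth $\frac12\log_2P$ bits, so a vanishing fraction of the $2K+1$ parameters suffices for any fixed accuracy.

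Finally, in Section 3.2, we construct the independent ansatz asked for in Ref. [3], and show that fingerprints, even of high order, cannot determine the error in general. All results are analytical, and the proofs are given in the appendices.

## 2 Method

### 2.1 Dependence between coefficients in quantum Fourier models

We consider models
$$
f(x,\boldsymbol\theta)=\langle0|U^\dagger(x,\boldsymbol\theta)\,\mathcal M\,U(x,\boldsymbol\theta)|0\rangle=\sum_{\omega}c_\omega(\boldsymbol\theta)e^{i\omega x},\qquad\|\mathcal M\|\le1 .
$$
The circuit $U$ may contain any encoding gates, fixed gates and ancillas. It has $P\ge1$ trainable *rotations* $\exp(-i\theta_jG_j/2)$, where each $G_j$ is a Pauli string. Our lower bounds allow angles to be tied together, provided every gate is counted. A controlled rotation then counts as two.

Conjugation by a rotation is affine in $(\cos\theta_j,\sin\theta_j)$. Hence $f$ is affine in each of these pairs, and, as in Refs. [5–7],
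$$
c_\omega\in\mathcal T_1,\qquad \mathcal T_s:=\operatorname{span}\{e^{ih\cdot\boldsymbol\theta}:h\in\{-s,\dots,s\}^P\},\qquad\dim\mathcal T_s=(2s+1)^P. \tag{1}
$$

Unless stated otherwise, the angles are independent and uniform on $[0,2\pi)$, as in Ref. [3]. Correlations are Pearson correlations between distinct non-constant coefficients, with the usual complex conjugation. Since $c_{-\omega}=\overline{c_\omega}$, independence refers to $c_1,\dots,c_K$. These are *$t$-wise independent* if any $t$ of them are mutually independent.

Most of our constructions use one layer of a *ladder encoding*. This is a feature map with computational basis states $|e_0\rangle=|0\cdots0\rangle,|e_1\rangle,\dots,|e_K\rangle$ such that $S(x)|e_j\rangle=e^{ijx}|e_j\rangle$ up to a global phase. The two standard examples are:

- the Pauli encoding $R_Z(x)^{\otimes n}$, with $K=n$ and $|e_j\rangle=|1^j0^{n-j}\rangle$;
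- the binary encoding $\bigotimes_{j=1}^nR_Z(2^{j-1}x)$, with $K=2^n-1$.

Other rotation axes differ only by fixed single-qubit gates.

**Theorem 1 (order of dependence).**

(a) *If the coefficients with $0<|\omega|\le K$ are non-constant and uncorrelated under some distribution of the angles, then $2K+1\le3^P$. For every $P$, a single-qubit QFM attains equality. Its FCC is zero, $c_1,\dots,c_K$ are pairwise independent, and for all $x$ and $j$,*
$$
\operatorname{Var}_{\boldsymbol\theta}f\ge\tfrac29,\qquad\operatorname{Var}_{\boldsymbol\theta}\,\partial_{\theta_j}f=\tfrac29 .
$$

(b) *Let $P_t(K)$ be the least number of rotations for which $c_1,\dots,c_K$ can be non-constant and $t$-wise independent. For $4\le t\le\sqrt K$,*
$$
\frac{t\ln K}{6\ln t}\le P_t(K)\le\left\lceil\frac{4t\ln K}{\ln t}\right\rceil .
$$
*The lower bound holds for every distribution of the angles. The upper bound is attained with uniform angles, one layer of the Pauli or binary encoding, and $\operatorname{poly}(n,t)$ gates.*

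The inequality in (a) is a rank bound that also follows from the Gram representation of Ref. [7]. Its attainment shows that parameter counting forces no pairwise correlation once $P$ is logarithmic in the size of the spectrum, and that a zero FCC does not imply a barren plateau.

Part (b) is the quantitative form of the argument of Ref. [3]. With $K=2^n-1$ and $P=n^c$ for a constant $c>1$, dependence is unavoidable at order $\Theta(n^{c-1}\log n)$, and at no lower order. We prove Theorem 1 in Appendices A and B.

### 2.2 Building ansatzes from a label register

Our main building block lets one set of rotations serve many cosines at once. Circuits that average cosines, with separate parameters for each term, were used by Gonon and Jacquier [11]. Here, every term may depend on every parameter.

**Lemma 2.** *Suppose a register holds the basis label $a$ with probability $p_a(x)$. Fix tables $w(a)\in[-1,1]$, $\phi(a)\in\mathbb R$ and $h(a)\in\{0,\pm1\}^P$. With two more qubits and $P$ rotations, one obtains the output*
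$$
f(x,\boldsymbol\theta)=\sum_ap_a(x)\,w(a)\cos\big(h(a)\cdot\boldsymbol\theta+\phi(a)\big). \tag{2}
$$
*With one layer of a ladder encoding, $\phi(a)$ can be replaced by $\phi(a)+\omega(a)x$ for any table $\omega(a)\in\{0,\dots,K\}$.*

The proof is in Appendix A. The circuit size is polynomial in $P$ and in the cost of evaluating the tables.

### 2.3 Counting the functions of an ansatz

Let $\|g\|^2=\frac1{2\pi}\int_0^{2\pi}|g|^2dx$. Rounding each angle to the nearest grid point and adding up the errors requires of order $P/\varepsilon$ values per angle for accuracy $\varepsilon$. This is the type of estimate used in Ref. [10]. For the MSE, a much coarser grid suffices.

**Lemma 3.** *Let $0<\varepsilon\le1$ and $q=\lceil5\sqrt P/\varepsilon\rceil$. For every $\boldsymbol\theta$ there is $\boldsymbol\theta'\in(\frac{2\pi}q\mathbb Z)^P$ with $\|f(\cdot,\boldsymbol\theta)-f(\cdot,\boldsymbol\theta')\|\le\varepsilon$. In particular, the model has an $\varepsilon$-net of at most $(6\sqrt P/\varepsilon)^P$ functions.*

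The proof, in Appendix C, uses randomized rounding in the spirit of Maurey's method [12] and of mixed gate synthesis [13]. The square root is what makes the constant in our main result exact.

## 3 Results

### 3.1 Learning random Fourier series

We consider targets
$$
\hat f(x)=\sum_{\omega=1}^K\big(\hat c_\omega e^{i\omega x}+\overline{\hat c_\omega}e^{-i\omega x}\big),\qquad\mathbb E\|\hat f\|^2=\sigma^2\le1,
$$
with independent, identically distributed coefficients. These are either circular Gaussian, as in Ref. [9], or uniform on a centred disc, as in Ref. [3]. We set $\kappa=1$ in the first case and $\kappa=2/e$ in the second.

The scale $\sigma$ brings the target into the output range $[-1,1]$. A typical target has maximum of order $\sigma\sqrt{\ln K}$, so $\sigma=1/\ln K$ is a natural choice. The ansatz is fixed before the target is drawn, and its *relative error* is
$$
\mathcal E=\frac1{\sigma^2}\,\mathbb E_{\hat f}\min_{\boldsymbol\theta}\|f(\cdot,\boldsymbol\theta)-\hat f\|^2 .
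$$
No optimizer can do better than $\mathcal E$, and the zero function has $\mathcal E=1$.

**Theorem 4 (optimal error).**

(a) *Every QFM with $P$ rotations satisfies, for all $0<\eta\le1$,*
$$
\sqrt{\mathcal E}\ge\sqrt{\max\{\kappa e^{-A},\,1-A\}}-\eta,\qquad A=\frac PK\ln\frac{6\sqrt P}{\eta\sigma}. \tag{3}
$$

(b) *Let $K\to\infty$ with $P\ln P/(2K)\to\alpha\in(0,\infty)$ and $\sigma\sqrt{\ln K}\to0$. For both target distributions there are QFMs with $P$ rotations and*
$$
\limsup\mathcal E\le e^{-\alpha}.
$$
*They use one layer of the Pauli or binary encoding, $\mathcal O(\log K)$ ancillas, $\operatorname{poly}(K)$ gates and a single-qubit observable.*

We prove the two parts in Appendices C and D. For the Pauli encoding, $K=n$, so the circuits in (b) have polynomial size in the number of qubits.

**Corollary 5.** *In the regime of Theorem 4(b), assume also $\sigma=K^{-o(1)}$. Let $\mathcal E^\star$ be the infimum of $\mathcal E$ over all QFMs with $P$ rotations. For Gaussian targets,*
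$$
\mathcal E^\star=\exp\left(-\frac{P\ln P}{2K}\right)+o(1). \tag{4}
$$
*The least number of rotations that reaches a fixed relative error $\epsilon\in(0,1)$ is therefore*
$$
(2+o(1))\,\frac{K\ln(1/\epsilon)}{\ln K}.
$$
*For disc targets, $\max\{1-\alpha,\frac2ee^{-\alpha}\}-o(1)\le\mathcal E^\star\le e^{-\alpha}+o(1)$.*

*Proof.* Take $\eta=1/\ln K$ in Eq. (3). Since $\ln P\sim\ln K$ and $\ln(1/\sigma)=o(\ln K)$, we have $A\to\alpha$. Combine this with Theorem 4(b). The parameter count follows because $\mathcal E^\star$ is non-increasing in $P$. ∎

For comparison, linear regression on any $P$ fixed basis functions has $\mathcal E\ge1-P/(2K)$, which tends to one in this regime. Sharing parameters between frequencies thus saves a factor of order $\log K$ over tuning the modes separately. The saving does not rely on high precision, since by Lemma 3 each angle needs only $\mathcal O(\log K)$ bits. It is analogous to the logarithmic saving in coin-weighing problems [14].

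Theorem 4(a) also covers exponential spectra. Choosing $\eta=1/K$ gives $\mathcal E\ge1-A-2/K$. For $K\ge2^n-1$, $P=\operatorname{poly}(n)$ and $\sigma\ge2^{-\operatorname{poly}(n)}$, this yields
$$
\mathcal E\ge1-\operatorname{poly}(n)\,2^{-n}.
$$
Such a model explains an exponentially small part of a random target, whatever its fingerprint.

### 3.2 Application to the Pauli encoding

We now turn to the setting of Ref. [3]: $n$ qubits, one layer of Pauli encoding, no ancillas, and $\mathcal M=\frac1n\sum_kZ_k$.

**Theorem 6 (independent coefficients).** *For $n\ge3$, there is an ansatz in this setting with $\mathcal O(n)$ gates and $2n$ rotations whose output is*
$$
f=n^{-3/2}\sum_{k=1}^n\sin\beta_k\,\cos(kx+\varphi_k). \tag{5}
$$
*Each parameter enters only one frequency, so the coefficients $c_k=\frac12n^{-3/2}\sin\beta_k\,e^{i\varphi_k}$ are mutually independent. Every partial derivative of $f$ has variance $1/(4n^3)$. For every target, each local minimum of the MSE is global.*

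The circuit is given in Appendix A. Its constant term is zero, and a classical bias supplies an independent one if required.

This ansatz can be imitated to high order by a model with very few parameters.

**Corollary 7 (fingerprints do not determine the error).** *Consider disc targets with $K=n$ and $\sigma=1/(2n)$, and let $4\le t=o(n/\ln n)$. There are two polynomial-size QFMs, each with one layer of the $n$-qubit Pauli encoding, such that:*

- *any $t$ of the coefficients $c_1,\dots,c_n$ have exactly the same joint distribution in both models;*
- *the first model has $\mathcal E=0$, while the second has $\mathcal E\to1$.*

The proof is in Appendix E. The two models have equal coefficient variances, equal fingerprints, and zero FCC under any weighting. This does not conflict with the numerical trend in Ref. [3]. It shows that the trend is a property of the ansatz families tested there, and cannot hold for all QFMs.

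## 4 Conclusion & discussion

In this work, we have determined two limits that a parameter budget places on a QFM. Independence of order $t$ costs $\Theta(t\log K/\log t)$ rotations, and the optimal error on Gaussian Fourier series follows Eq. (4). The second limit comes from the number of distinguishable functions that an ansatz can express, which low-order statistics of the coefficients do not detect. We have also answered both questions of Ref. [3] mentioned in the introduction: fully independent coefficients are efficiently implementable, and a zero FCC is compatible with large gradients.

Our results have three limitations. First, Theorem 4(b) concerns the global minimum of the loss for an ansatz obtained by the probabilistic method. We do not give an efficient way to find that minimum. Second, the $t$-wise independent models of Theorem 1(b) have output variance $1/(2K)$, so our trainability statements are confined to Theorems 1(a) and 6. Third, for disc targets our bounds agree to first order as $\alpha\to0$, but differ by a factor of up to $e/2$ at fixed $\alpha$. We also make no claim of quantum advantage, as the models of Theorems 4 and 6 can be evaluated classically in time polynomial in $K$.

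A natural next question is whether the saving of a factor $\log K$ survives when the parameters must be found in polynomial time.

## Appendix A: Ansatzes

We use one elementary fact repeatedly.

**Fact.** If $h_1,\dots,h_t\in\mathbb Z^P$ are linearly independent and $\boldsymbol\theta$ is uniform, then the phases $h_i\cdot\boldsymbol\theta\bmod2\pi$ are independent and uniform.

Indeed, each nontrivial character of these phases equals $e^{ih\cdot\boldsymbol\theta}$ for some $h\ne0$, and so has mean zero.

**Proof of Lemma 2.** Controlled on $a$, prepare an output qubit with Bloch vector $(w\cos\phi,w\sin\phi,\sqrt{1-w^2})$. Apply $R_Z(\theta_1),\dots,R_Z(\theta_P)$ to its wire, and conjugate the $j$-th rotation by a fixed gate controlled on $a$. This gate is:

- the identity if $h_j(a)=1$;
- $X$ if $h_j(a)=-1$;
- a swap with an idle qubit in state $|0\rangle$ if $h_j(a)=0$.

The azimuth of the output qubit becomes $\phi(a)+h(a)\cdot\boldsymbol\theta$. All gates preserve the label, so measuring $X$ on this qubit gives Eq. (2).

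One encoding layer can multiply each ancilla basis state by $e^{ijx}$, where $j\in\{0,\dots,K\}$ is any function of that state. To do so, write $|e_j\rangle$ into the encoding register, apply $S(x)$, and erase $|e_j\rangle$. Taking $j=\omega(a)$ when the output qubit is $1$, and $j=0$ otherwise, adds $\omega(a)x$ to the azimuth. ∎

**The single-qubit model of Theorem 1(a).** We use the ternary encoding of Ref. [2]. Start from the Bloch vector $u=(\sqrt{2/3},0,\sqrt{1/3})$. For $j=1,\dots,P$, apply $R_Z(3^{j-1}x)R_Z(\theta_j)$, with a fixed gate $R_Y(\pi/4)$ between consecutive steps. Measure the spin along $u$.

On the complexified Bloch space, a $z$-rotation by $\phi$ has orthonormal eigenvectors $b_0=\hat z$ and $b_{\pm1}=(\hat x\mp i\hat y)/\sqrt2$, with eigenvalues $1$ and $e^{\pm i\phi}$. Each satisfies $|\langle b_h,u\rangle|^2=1/3$. In this basis, $R_Y(\pi/4)$ acts as a unitary matrix $V$. Its entries have moduli $(1\pm2^{-1/2})/2$, $1/2$ and $2^{-1/2}$, so none is zero. Expanding the circuit gives
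$$
f=\sum_{h\in\{0,\pm1\}^P}a_h\,e^{ih\cdot\boldsymbol\theta}e^{i\omega(h)x},\qquad\omega(h)=\sum_j3^{j-1}h_j,\qquad|a_h|^2=\frac19\prod_{j<P}|V_{h_{j+1}h_j}|^2>0 .
$$

The map $h\mapsto\omega(h)$ is a bijection onto $\{-K,\dots,K\}$ with $2K+1=3^P$. Hence $c_{\omega(h)}=a_he^{ih\cdot\boldsymbol\theta}$, and distinct coefficients are uncorrelated. Two nonzero vectors in $\{0,\pm1\}^P$ are parallel only if they agree up to sign. By the Fact, $c_1,\dots,c_K$ are therefore pairwise independent.

The matrix $(|V_{hh'}|^2)$ is doubly stochastic. The sum of $|a_h|^2$ over all $h$ with a prescribed value of $h_j$ is therefore $1/9$. It follows that
$$
\operatorname{Var}f=\tfrac13-|a_0|^2\ge\tfrac29,\qquad\operatorname{Var}\partial_{\theta_j}f=\sum_hh_j^2|a_h|^2=\tfrac29 .\qquad∎
$$

**Proof of Theorem 6.** The circuit has five stages, each with $\mathcal O(n)$ gates.

1. Prepare $2^{-1/2}\big(|0^n\rangle+n^{-1/2}\sum_{k=1}^n|1^k0^{n-k}\rangle\big)$. This takes one fixed $R_Y$ gate and a chain of fixed controlled-$R_Y$ gates from qubit $k$ to qubit $k+1$.
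2. Apply $R_Z(x)^{\otimes n}$.
3. For $k=1,\dots,n-1$ in this order, apply a CNOT with control $k+1$ and target $k$. This maps $|1^k0^{n-k}\rangle$ to the state $|1_k\rangle$ with a single $1$ at position $k$.
4. Apply $R_Z(\varphi_k)$ to each qubit $k$.
5. Apply $\exp(-i\frac\pi4X^{\otimes n})$, followed by $R_Y(-\beta_k)$ on each qubit $k$.

Up to a global phase, the state after stage 4 is
$$
|\chi\rangle=2^{-1/2}\Big(|0^n\rangle+n^{-1/2}\sum_ke^{i(kx+\varphi_k)}|1_k\rangle\Big).
$$
In the Heisenberg picture, stage 5 maps $Z_k$ to $\sin\beta_k\,X_k+i\cos\beta_k\,X^{\otimes n}Z_k$. The second operator sends strings of weight at most one to strings of weight at least $n-1\ge2$, so its expectation in $|\chi\rangle$ vanishes. Since $\langle\chi|X_k|\chi\rangle=n^{-1/2}\cos(kx+\varphi_k)$, Eq. (5) follows. Independence and the gradient variances can be read off from it.

By Parseval's identity, the MSE is a constant plus a multiple of $\sum_k|u_ke^{i\varphi_k}-z_k|^2$, where $u_k=\sin\beta_k$ and $z_k=2n^{3/2}\hat c_k$. It suffices to treat one term, and the case $z=0$ is immediate.

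Let $z\ne0$. A point with $u=0$ is not a local minimum. An arbitrarily small change of $\varphi$ makes $\operatorname{Re}(ze^{-i\varphi})\ne0$ at no cost, and a small $u$ of that sign then lowers the loss. At a local minimum with $u\ne0$, minimality in $\varphi$ aligns $ue^{i\varphi}$ with $z$. Minimality in $\beta$ then gives $|u|=\min\{|z|,1\}$, which is the global minimum. ∎

## Appendix B: Order of coefficient dependence

**Lower bounds in Theorem 1.** For (a), the constant function and the $2K$ centred coefficients are nonzero and mutually orthogonal. They lie in $\mathcal T_1$, so $2K+1\le3^P$ by Eq. (1).

For (b), we adapt the rank argument used for $t$-wise independent sample spaces [15]. Put $s=\lfloor t/2\rfloor$. For each $s$-element set $I\subseteq\{1,\dots,K\}$, define
$$
\Phi_I=\prod_{\omega\in I}(c_\omega-\mathbb Ec_\omega)\in\mathcal T_s .
$$
The product $\Phi_I\overline{\Phi_{I'}}$ involves at most $t$ coefficients, so its expectation factorizes. This expectation is zero for $I\ne I'$ and positive for $I=I'$. Hence
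$$
(K/s)^s\le\binom Ks\le(2s+1)^P .
$$
For $4\le t\le\sqrt K$, we have $s\ge2t/5$, $\ln(K/s)\ge\frac12\ln K$ and $\ln(2s+1)\le\frac65\ln t$. These give $P\ge t\ln K/(6\ln t)$.

**Upper bound in Theorem 1(b).** We need the following lemma. Up to constants, it is a result of Bshouty and Mazzawi [16], who also noted that limited independence suffices. We include a proof to fix the constant and the circuit size.

**Lemma 8.** *Let $4\le t\le K$ and $Q=\lceil4t\ln K/\ln t\rceil$. There are vectors $h(1),\dots,h(K)\in\{0,\pm1\}^Q$, any $t$ of which are linearly independent over $\mathbb R$. The map $\omega\mapsto h(\omega)$ has a circuit of size $\operatorname{poly}(t,\log K)$.*

*Proof.* If $Q\ge K$, take unit vectors. Otherwise, identify $1,\dots,K$ with distinct elements of a binary field of size at most $2K$. Draw $Q$ independent uniform polynomials $g_j$ of degree less than $t$ over this field, and let $h_j(\omega)=\pm1$ according to the first bit of $g_j(\omega)$. The rows of the matrix $(h_j(\omega))$ are independent, and any $t$ entries of one row are independent uniform signs.

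Suppose that $s$ columns, with $2\le s\le t$, form a minimal dependent set. Some $s-1$ rows then determine their linear relation up to scale, and all $s$ coefficients of this relation are nonzero. Fix the columns and these rows, and condition on their entries.

The Littlewood–Offord inequality of Erdős [17] states that a sum of $s$ nonzero reals with independent uniform signs vanishes with probability at most $\binom s{\lfloor s/2\rfloor}2^{-s}\le s^{-1/2}$. It applies independently to each remaining row. The failure probability is therefore at most
$$
\sum_{s=2}^t\binom Ks\binom Q{s-1}s^{-(Q-s+1)/2}\le\sum_{s=2}^t\frac{(KQ)^s\,s^{-Q/2}}{s!}.
$$
Here we used $s!\ge s^{s/2}$ and $\sqrt s\le Q$.

Since $s/\ln s\le t/\ln t$ and $Q<K$, we have $Q\ln s\ge4s\ln K\ge2s\ln(KQ)$. The sum is thus at most $e-2<1$, and a good choice of polynomials exists. Evaluating them gives the stated circuit. ∎

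Now apply Lemma 2 with a uniform label $\omega\in\{1,\dots,K\}$ and these vectors. This gives
$$
f=\frac1K\sum_{\omega=1}^K\cos\big(\omega x+h(\omega)\cdot\boldsymbol\theta\big),\qquad c_\omega=\frac{e^{ih(\omega)\cdot\boldsymbol\theta}}{2K}.
$$
By the Fact of Appendix A, these coefficients are $t$-wise independent. ∎

## Appendix C: Lower bound on the MSE

**Proof of Lemma 3.** Write $f(\cdot,\boldsymbol\theta)=F(u_1,\dots,u_P)$, where $u_j=(\cos\theta_j,\sin\theta_j)$ and the $L^2$-valued map $F$ is affine in each $u_j$. We have $\|F\|\le1$ on the product of unit circles, and hence on the product of unit discs by convexity.

Fix all arguments but the $j$-th inside the discs, and write $F=F_0+B_ju_j$. Comparing $u_j$ with $-u_j$ shows that the operator norm of $B_j$ is at most one.

The ray through $u_j$ meets the chord between its two neighbouring grid points at $\bar u_j=\lambda_ju_j$, where $\cos(\pi/q)\le\lambda_j\le1$. Changing one argument at a time gives
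$$
\|F(u)-F(\bar u)\|\le P\big(1-\cos(\pi/q)\big)\le\xi^2/2,\qquad\xi:=\pi\sqrt P/q .
$$

Let $\tilde u_j$ be one of these two grid points, chosen at random with mean $\bar u_j$, independently for each $j$. Its variance is at most $\sin^2(\pi/q)$. Replace $\bar u_j$ by $\tilde u_j$ for $j=1,\dots,P$ in turn. The $j$-th increment is $B_j(\tilde u_j-\bar u_j)$, where $B_j$ depends only on the earlier choices. The increments are therefore orthogonal in expectation, and
$$
\mathbb E\|F(\tilde u)-F(\bar u)\|^2\le P\sin^2(\pi/q)\le\xi^2 .
$$
Some grid point thus has error at most $\xi+\xi^2/2$. This is at most $\varepsilon$, because $\xi\le\pi\varepsilon/5$. Finally, $q\le6\sqrt P/\varepsilon$. ∎

**Proof of Theorem 4(a).** Let $y\in\mathbb R^{2K}$ be the coordinates of $\hat f$ in the orthonormal system $\sqrt2\cos\omega x,\ \sqrt2\sin\omega x$. Each coordinate has variance $s^2=\sigma^2/(2K)$.

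Take the net of Lemma 3 with $\varepsilon=\eta\sigma$, and project it onto this space. The result is a set $\mathcal N$ with $\ln|\mathcal N|\le KA$. Let $v_*$ be a point of $\mathcal N$ nearest to $y$, and put $R=\mathbb E|y-v_*|^2$. Projection does not increase distances, so Minkowski's inequality gives
$$
\sigma\sqrt{\mathcal E}\ge\sqrt R-\eta\sigma .
$$
It remains to bound $R$ in two ways.

The first is Shannon's rate–distortion bound [18]. The differential entropy of $y$ is $H(y)=K\ln(2\pi e\kappa s^2)$. In the disc case, this holds because each pair of coordinates is uniform on a disc of radius $2s$. The Gaussian maximizes entropy at a given second moment, so
$$
H(y)\le\ln|\mathcal N|+H(y-v_*)\le KA+K\ln\frac{2\pi eR}{2K}.
$$
Hence $R\ge\kappa\sigma^2e^{-A}$.

For the second bound, note that $\mathbb Ee^{\langle a,y\rangle}\le e^{s^2|a|^2/2}$ for all $a$. This is an equality for Gaussians. For one disc-distributed pair, the left side equals $\sum_j(s^2|a|^2)^j/(j!\,(j+1)!)$, and $(j+1)!\ge2^j$. Therefore, for each fixed $v$,
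$$
\mathbb E\exp\frac{|y|^2-|y-v|^2}{2s^2}\le1 .
$$
Summing over $v\in\mathcal N$ and applying Jensen's inequality gives $\sigma^2-R\le2s^2\ln|\mathcal N|\le\sigma^2A$. ∎

## Appendix D: Attaining the optimal MSE

We prove Theorem 4(b) by realizing a Gaussian random code [18] inside an ansatz. Its codewords share all $P$ parameters and are not independent. We control their dependence by a second-moment estimate followed by concentration, a combination that goes back to Frieze [19].

Fix $D\in(e^{-\alpha},1)$ and $\eta\in(0,\frac12)$. Put $\tau=1-D$, $N=2K+1$ and $x_k=2\pi k/N$ for $k=1,\dots,N$. Throughout, $K$ is sufficiently large in terms of these constants. We construct models with
$$
\limsup\mathcal E\le D+\mathcal O(\eta^{1/4}), \tag{6}
$$
where the implied constant depends only on $\alpha$. The theorem follows by letting $D\to e^{-\alpha}$ and $\eta\to0$ sufficiently slowly with $K$.

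**Step 1: separated angles.** Let $r=\sqrt{2\ln(1/\eta)}$. A ball of radius $r$ in $\mathbb R^P$ has volume at most $(2\pi er^2/P)^{P/2}$. A maximal $r$-separated subset of $[0,1]^P$ therefore has at least
$$
\big(P/(2\pi er^2)\big)^{P/2}=e^{(\alpha+o(1))N/2}
$$
points. Since $\ln(1/D)<\alpha$, we can choose a subset $\mathcal C$ of it with $|\mathcal C|=\lceil D^{-N/2}\rceil$. Every difference $\delta$ of distinct points of $\mathcal C$ satisfies
$$
0\le\mu(\delta):=\prod_j\cos\delta_j\le e^{-|\delta|^2/2}\le\eta .
$$

**Step 2: sign vectors.** Let $m=\lceil4(\alpha+1)/\eta^2\rceil$. Draw $h_{kl}\in\{\pm1\}^P$ independently and uniformly for $k\le N$ and $l\le m$, and define
$$
\rho_k(\delta)=\frac1m\sum_{l=1}^m\cos(h_{kl}\cdot\delta).
$$
The variables $X_k=\rho_k(\delta)-\mu(\delta)$ are independent and centred. Hoeffding's lemma gives $\mathbb Ee^{\lambda X_k}\le e^{\lambda^2/(2m)}$. Averaging this over $\lambda\sim\mathsf N(0,m/2)$ yields $\mathbb Ee^{mX_k^2/4}\le\sqrt2$. By Markov's inequality,
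$$
\Pr\Big[\sum_kX_k^2\ge\eta^2N\Big]\le2^{N/2}e^{-(\alpha+1)N}.
$$
There are at most $4e^{\alpha N}$ differences $\delta$. By a union bound, we can fix the sign vectors so that, for all of them,
$$
\sum_k\rho_k(\delta)^2\le4\eta^2N. \tag{7}
$$

**Step 3: the code.** With independent standard Gaussians $a_{kl}$ and $b_{kl}$, set
$$
v_k(\boldsymbol\theta)=\sqrt{\tau/m}\,\sum_{l=1}^m\big(a_{kl}\cos(h_{kl}\cdot\boldsymbol\theta)+b_{kl}\sin(h_{kl}\cdot\boldsymbol\theta)\big).
$$
Each vector $v(\boldsymbol\theta)$ has law $\mathsf N(0,\tau I_N)$. Different coordinates $k$ are independent, and $v_k(\boldsymbol\theta)$ and $v_k(\boldsymbol\theta')$ have correlation $\rho_k(\boldsymbol\theta-\boldsymbol\theta')$.

For $y\in\mathbb R^N$, let $\Delta(y)=\min_{\boldsymbol\theta\in\mathcal C}|y-v(\boldsymbol\theta)|$. Call $y$ *good* if
$$
\big||y|^2-N\big|\le N^{2/3}\qquad\text{and}\qquad\sum_ky_k^4\le N/\eta .
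$$

**Step 4: second moment.** Fix a good $y$. All estimates below are uniform in $y$. The law $\nu=\mathsf N(\tau y,\tau DI_N)$ has density
$$
\Lambda(v)=D^{-N/2}\exp\Big(\frac{|y|^2}2-\frac{|y-v|^2}{2D}\Big)
$$
with respect to $\mathsf N(0,\tau I_N)$. Define the shell
$$
T=\big\{v:\big||y-v|^2-DN\big|\le2N^{2/3}\big\}.
$$
Under $\nu$, the variable $|y-v|^2$ has mean within $N^{2/3}$ of $DN$ and variance $\mathcal O(N)$. Hence $\nu(T)\ge\frac12$. On $T$, we have $\Lambda=D^{-N/2}e^{\pm\mathcal O(N^{2/3})}$.

Let $Z$ count the points $\boldsymbol\theta\in\mathcal C$ with $v(\boldsymbol\theta)\in T$. Then
$$
\mathbb EZ=|\mathcal C|\int_T\Lambda^{-1}d\nu=e^{\pm\mathcal O(N^{2/3})}.
$$

For distinct $\boldsymbol\theta,\boldsymbol\theta'\in\mathcal C$, write $v,v'$ for the codewords. The variables $(v_k\pm v_k')/\sqrt2$ are independent Gaussians with variances $\tau(1\pm\rho_k)$. Integrating over them, and using $D+\tau(1\pm\rho_k)=1\pm\tau\rho_k$, gives
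$$
\mathbb E[\Lambda(v)\Lambda(v')]=\prod_k\frac1{\sqrt{1-\tau^2\rho_k^2}}\exp\frac{\tau\rho_ky_k^2}{1+\tau\rho_k}.
$$
Since $1-\tau^2\rho_k^2\ge D$, the logarithm of the $k$-th factor is at most $|\rho_k|(1+y_k^2)/D$. By the Cauchy–Schwarz inequality, Eq. (7) and goodness,
$$
\sum_k|\rho_k|(1+y_k^2)\le2\eta\sqrt N\cdot2\sqrt{N/\eta}=4\sqrt\eta\,N .
$$
Consequently,
$$
\Pr[v\in T,\ v'\in T]\le D^N\exp\big(4\sqrt\eta N/D+\mathcal O(N^{2/3})\big).
$$
Summing over pairs and adding the diagonal terms gives $\mathbb EZ^2\le\exp(4\sqrt\eta N/D+\mathcal O(N^{2/3}))$. Therefore
$$
\Pr\big[\Delta(y)^2\le DN+2N^{2/3}\big]\ge\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge e^{-5\sqrt\eta N/D}. \tag{8}
$$

**Step 5: concentration and averaging.** For each $\boldsymbol\theta$, the linear map $(a,b)\mapsto v(\boldsymbol\theta)$ has norm $\sqrt\tau\le1$. Thus $\Delta(y)$ is a 1-Lipschitz function of standard Gaussians. Any such function satisfies $\Pr[\Delta\le\mathbb E\Delta-s]\le e^{-s^2/2}$ for $s>0$, and $\operatorname{Var}\Delta\le1$ [20]. Comparison with Eq. (8) gives
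$$
\mathbb E\Delta(y)\le\sqrt{DN+2N^{2/3}}+\sqrt{10\sqrt\eta N/D}.
$$
Hence $\mathbb E\Delta(y)^2/N\le D+\mathcal O(\eta^{1/4})+o(1)$ for every good $y$.

Now take $y_k=\hat f(x_k)/\sigma$. The quantity $|y|^2/N=\|\hat f\|^2/\sigma^2$ has mean one and variance $\mathcal O(1/N)$. Each $y_k$ has unit variance and is a sum of independent symmetric variables of kurtosis at most 3, so $\mathbb Ey_k^4\le3$. By the Chebyshev and Markov inequalities, $y$ is good except with probability $3\eta+o(1)$.

For any $y$, we have $\mathbb E_{a,b}\Delta(y)^2\le|y|^2+N$. Moreover, $\mathbb E(|y|^2/N)^2\le3$. By the Cauchy–Schwarz inequality, the remaining targets contribute $\mathcal O(\sqrt\eta)+o(1)$ to $\mathbb E\Delta^2/N$.

Write $(a_{kl},b_{kl})=r_{kl}(\cos\phi_{kl},\sin\phi_{kl})$. All the radii satisfy $r_{kl}\le2\sqrt{\ln N}$ except with probability at most $m/N$. Conditioning on this event increases the mean of $\Delta^2$ by a factor of at most $1+o(1)$. We can therefore fix $(a,b)$, independently of the target, such that
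$$
\max_{k,l}r_{kl}\le2\sqrt{\ln N},\qquad\mathbb E_{\hat f}\,\Delta(y)^2/N\le D+\mathcal O(\eta^{1/4})+o(1). \tag{9}
$$

**Step 6: the circuit.** Let $g_{\boldsymbol\theta}$ be the trigonometric polynomial of degree at most $K$ with $g_{\boldsymbol\theta}(x_k)=\sigma v_k(\boldsymbol\theta)$. By the discrete Parseval identity,
$$
\|g_{\boldsymbol\theta}-\hat f\|^2=\sigma^2|v(\boldsymbol\theta)-y|^2/N .
$$

Let $\mathcal F_J$ be the Fejér operator, which multiplies frequency $\omega$ by $\max\{0,1-|\omega|/(J+1)\}$. Put $K'=K-\lceil\eta K\rceil$ and define the de la Vallée Poussin operator
$$
\mathcal V=\frac{(K+1)\mathcal F_K-(K'+1)\mathcal F_{K'}}{K-K'} .
$$
Its multipliers lie in $[0,1]$ and equal one for $|\omega|\le K'$. We implement $f=\mathcal Vg_{\boldsymbol\theta}$ by applying Lemma 2 to labels $(J,k,l)$, prepared coherently as follows.

1. Choose $J\in\{K,K'\}$ with probability $(J+1)/(K+K'+2)$, and choose $l\le m$ uniformly.
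2. In an $N$-dimensional register, prepare the uniform superposition of $|0\rangle,\dots,|J\rangle$.
3. Use the encoding layer to multiply $|j\rangle$ by $e^{ijx}$, as in Appendix A.
4. Apply the Fourier transform $|j\rangle\mapsto N^{-1/2}\sum_ke^{-ijx_k}|k\rangle$.

Given $J$, the label $k$ has probability
$$
p_J(k\mid x)=\frac1{N(J+1)}\Big|\sum_{j=0}^Je^{ij(x-x_k)}\Big|^2 .
$$
Expanding the square shows that $\sum_kp_J(k\mid x)g(x_k)=(\mathcal F_Jg)(x)$ for every $g$ of degree at most $K$.

In Lemma 2, use the sign vector $h_{kl}$, the phase $-\phi_{kl}$ and the weight
$$
w(J,k,l)=\pm\,\frac{K+K'+2}{K-K'}\,\sigma\sqrt{\tau m}\;r_{kl},
$$
with the plus sign for $J=K$ and the minus sign for $J=K'$. By Eq. (9), $|w|\le6\eta^{-1}\sigma\sqrt{m\ln N}$. This is at most one for large $K$, because $\sigma\sqrt{\ln K}\to0$. Equation (2) now gives exactly $f=\mathcal Vg_{\boldsymbol\theta}$.

There are $2Nm$ labels, so the circuit has $\mathcal O(\log K)$ ancillas and $\operatorname{poly}(K)$ gates. Finally, $\mathcal V$ is a contraction, so
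$$
\|f-\hat f\|\le\|g_{\boldsymbol\theta}-\hat f\|+\|(1-\mathcal V)\hat f\|,\qquad\mathbb E\|(1-\mathcal V)\hat f\|^2\le\sigma^2\frac{\lceil\eta K\rceil}K .
$$
Minimizing over $\boldsymbol\theta\in\mathcal C$ and using Eq. (9) with Minkowski's inequality proves Eq. (6). ∎

## Appendix E: Equal fingerprints with different errors

**Proof of Corollary 7.** For $\sigma=1/(2n)$, the target disc has radius $\frac12n^{-3/2}$. The model of Theorem 6 reaches every point of this disc independently for each frequency, so it has $\mathcal E=0$.

For the second model, take the vectors $h(k)\in\{0,\pm1\}^Q$ of Lemma 8 with $K=n$. Using $P=2Q$ angles $(\boldsymbol\beta,\boldsymbol\varphi)$, define
$$
f=n^{-3/2}\sum_{k=1}^n\sin\big(h(k)\cdot\boldsymbol\beta\big)\cos\big(kx+h(k)\cdot\boldsymbol\varphi\big).
$$
The product-to-sum formula writes this as an average of $2n$ cosines with weights $\pm n^{-1/2}$. Lemma 2 therefore implements it with one encoding layer and polynomially many gates.

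For any $t$ frequencies, the $2t$ phases $h(k)\cdot\boldsymbol\beta$ and $h(k)\cdot\boldsymbol\varphi$ are independent and uniform, by the Fact of Appendix A. The corresponding coefficients thus have the same joint distribution as in Eq. (5).

It remains to bound the error. We have $P\ln n=\mathcal O(t\ln^2n/\ln t)$. This is $\mathcal O(t\ln n)$ for $t\ge\sqrt n$ and $\mathcal O(\sqrt n\ln^2n)$ otherwise, so it is $o(n)$ in both cases. Theorem 4(a) with $\eta=1/n$ then has $A\to0$, which gives $\liminf\mathcal E\ge1$. Setting $\boldsymbol\beta=0$ shows that $\mathcal E\le1$. ∎
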